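# Many-copy discrimination by PPT operations: a semidefinite criterion and an undecidable boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Duan gave a sufficient condition for orthogonal bipartite states to be indistinguishable by positive-partial-transpose (PPT) operations, however many copies are supplied. We attach to any set of orthogonal states a number $\tau$, given by single-copy semidefinite programs. If $\tau>0$, the states are indistinguishable with any number of copies. If $\tau<0$, finitely many copies allow perfect discrimination. At $\tau=0$ the problem is undecidable, even for two states with rational entries in a fixed dimension, one of them fixed and pure. Strong PPT-unextendibility is undecidable as well. The same construction gives two states whose PPT error probability decays faster than every exponential but never vanishes. This answers the faithfulness question of Cheng, Winter and Yu negatively for PPT measurements.

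## I. Introduction

Orthogonal states of a composite system need not be distinguishable by local operations and classical communication (LOCC). For pure states, enough copies remove the obstruction, but for mixed states it can persist with any number of copies [1]. Since LOCC is hard to analyze, such results are often proved for the larger class of PPT measurements.

Yu, Duan and Ying showed that a maximally entangled state and its orthogonal complement are PPT indistinguishable in the many-copy scenario [2]. Li, Wang and Duan [3] extended this to all entangled pure states through a general criterion: it suffices that the support of one state carries a PPT-definite operator. Further ensembles were built from unextendible sets of product vectors [4, 5]. Cheng, Winter and Yu [6] proved an exponential lower bound on the error for an entangled pure state and its complement. They asked whether the restricted Chernoff exponent is *faithful*, meaning infinite only when finitely many copies allow perfect discrimination.

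These works give sufficient conditions and particular families. Here we treat arbitrary states. Theorem 1 extends the criterion of [3] and supplies a converse, deciding every instance with $\tau\neq0$. Theorem 3 shows that no algorithm decides the instances with $\tau=0$, and that the PPT Chernoff exponent is not faithful.

Several tools come from earlier work. Tensor-stable inequalities $-Y\le X\le Y$, and chains of them, are used in PPT entanglement theory in [7–9]. Sums of tensor powers were used to build PPT operators in [9, 10]. Graph Laplacians as bipartite states, and their degree criterion, are due to [11, 12]. One of our steps is a many-copy form of facial reduction [13]. Undecidability caused by linear equality tests is familiar from program analysis [14], and a variant of tensor-stable positivity was proved undecidable in [15].

## II. Preliminaries

Let $\mathcal A\otimes\mathcal B$ have dimension $d$. Write $X^\Gamma$ for the partial transpose, so that $\langle ab|X^\Gamma|a'b'\rangle=\langle ab'|X|a'b\rangle$. It preserves traces, adjoints and the Hilbert–Schmidt inner product. An operator $M\ge0$ is *PPT* if $M^\Gamma\ge0$, and *PPT-definite* if $M^\Gamma>0$. The projector onto a subspace $S$ is $P_S$.

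Following [3], $S$ is *PPT-extendible* if a nonzero PPT operator annihilates it. It is *strongly PPT-unextendible* if no $S^{\otimes k}$ is PPT-extendible.

A PPT measurement has PPT elements. It distinguishes $\rho_1,\dots,\rho_n$ *unambiguously* if $\operatorname{Tr}M_i\rho_j=p_i\delta_{ij}$ with all $p_i>0$, an inconclusive outcome being allowed. It does so *perfectly* if all $p_i=1$. The states are *indistinguishable in the many-copy scenario* if for no $k$ can their $k$-th tensor powers be distinguished unambiguously. For $n\ge2$ this holds whenever one support is strongly PPT-unextendible [3].

The PPT error probability and Chernoff exponent are
$$P_e^{(k)}=\min_{M,\,1-M\ \mathrm{PPT}}\tfrac12\left[\operatorname{Tr}M\rho^{\otimes k}+\operatorname{Tr}(1-M)\sigma^{\otimes k}\right],\qquad \xi(\rho,\sigma)=\liminf_{k\to\infty}-\tfrac1k\log P_e^{(k)} .$$

We use two elementary facts. If $M,Z\ge0$ and $\operatorname{Tr}MZ=0$, then $M$ annihilates the support of $Z$. Also,
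$$\pm X_i\le Y_i\ \text{ for all } i\quad\Longrightarrow\quad \pm\bigotimes_i X_i\le\bigotimes_i Y_i. \tag{1}$$
The latter follows by induction from
$$2(Y_1\otimes Y_2\pm X_1\otimes X_2)=(Y_1+X_1)\otimes(Y_2\pm X_2)+(Y_1-X_1)\otimes(Y_2\mp X_2).$$

Finally, for $S\ne0$ define the semidefinite program
$$\tau(S)=\max\{\lambda_{\min}(R^\Gamma):\ R=R^\dagger=P_SRP_S,\ \operatorname{Tr}R=1\}.$$
Here $R$ need not be positive. The criterion of [3] implies $\tau(S)>0$.

## III. Main results

### A. A two-sided criterion

**Theorem 1.** *Let $\rho_1,\dots,\rho_n$, $n\ge2$, be orthogonal states, and let $\tau=\max_i\tau(\operatorname{supp}\rho_i)$.*

1. *If $\tau>0$, the states are PPT indistinguishable in the many-copy scenario. If $i$ attains the maximum, then $\xi(\rho_i,\rho_j)<\infty$ for all $j$.*
2. *If $\tau<0$, a PPT measurement on finitely many copies distinguishes them perfectly.*

The second part rests on the following lemma.

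**Lemma 2.** *We have $\tau(S)<0$ if and only if some $S^{\otimes k}$ is annihilated by a PPT-definite operator. In that case every $k>4\big(|\tau(S)|^{-1}+\sqrt d\big)^2$ works.*

**Proof.** If $\tau(S)\ge0$, an optimal $R$ gives $\operatorname{Tr}GR^{\otimes k}=\operatorname{Tr}G^\Gamma(R^\Gamma)^{\otimes k}>0$ for every PPT-definite $G$. So $G$ does not annihilate $S^{\otimes k}$.

Now let $\tau(S)=-\delta<0$ and $P=P_S$. By the minimax theorem there is a state $X$ with $\sup_R\operatorname{Tr}X^\Gamma R=-\delta$. A linear function bounded above on an affine space is constant, so $PX^\Gamma P=-\delta P$. Put
$$Y=X^\Gamma+\delta 1,\qquad Z=\tfrac12(1+P)Y(1-P),\qquad V=Z^\Gamma .$$
Since $PYP=0$, we have
$$ZP=0,\qquad Z+Z^\dagger=Y,\qquad 2\|Z\|_2^2\le\|Y\|_2^2\le(1+\delta\sqrt d)^2 .$$

Let $\bar Z=\frac1k\sum_iZ_i$, where $Z_i$ acts on copy $i$, and define $\bar V$ likewise. Then $G=\bar Z^\dagger\bar Z\ge0$ annihilates $S^{\otimes k}$, and
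$$G^\Gamma=\bar V^\dagger\bar V+\frac1{k^2}\sum_i\left[(Z^\dagger Z)^\Gamma-V^\dagger V\right]_i .$$
From $V+V^\dagger=X+\delta1\ge\delta1$ we get $\bar V^\dagger\bar V\ge\delta^2/4$. Each bracket has norm at most $2\|Z\|_2^2$. Hence $G^\Gamma\ge\delta^2/4-(1+\delta\sqrt d)^2/k>0$. ∎

**Proof of Theorem 1.** (1) Take an optimal $R$ for $\operatorname{supp}\rho_i$, and $\lambda\geq\tau$ with $\pm R\le\lambda\rho_i$. By (1), every PPT operator $M$ satisfies
$$\lambda^k\operatorname{Tr}M\rho_i^{\otimes k}\ge\operatorname{Tr}MR^{\otimes k}=\operatorname{Tr}M^\Gamma(R^\Gamma)^{\otimes k}\ge\tau^k\operatorname{Tr}M .$$
So $\operatorname{supp}\rho_i$ is strongly PPT-unextendible, and $P_e^{(k)}\ge\frac12(\tau/\lambda)^k$.

(2) First let $n=2$. By Lemma 2 there are $G_1,G_2$ annihilating tensor powers of the respective supports. After scaling, $0\le G_i\le1$ and $\theta\le G_i^\Gamma\le1$ for some $\theta>0$. With $P_2$ the support projector of $\rho_2$, put
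$$G=G_1\otimes G_2,\qquad Y=P_2\otimes(1-G_2)^{\otimes m},\qquad M=1-(1-Y)\otimes(1-G).$$
Choose $m$ so large that $\|Y^\Gamma\|\le\|P_2^\Gamma\|(1-\theta)^m\le\theta^2$. Then $0\le M\le1$ and $(1-M)^\Gamma\ge0$. Also
$$M^\Gamma=1\otimes G^\Gamma+Y^\Gamma\otimes(1-G^\Gamma)\ge0 .$$
The expectation of $M$ is $0$ on copies of $\rho_1$ and $1$ on copies of $\rho_2$.

For general $n$, run this test for every pair on separate copies, and output the index that wins all its tests. ∎

### B. Undecidability at the boundary

A *two-counter machine* has finitely many instructions of three kinds:

- increase a counter and go to $q'$;
- if a given counter is zero go to $q'$, and otherwise decrease it and go to $q''$;
- halt.

By Minsky's theorem [16], there is such a machine for which the set $H$ of inputs $x\in\mathbb N$ such that it halts from counters $(x,0)$ is undecidable. Fix this machine.

**Theorem 3.** *There are a bipartite system, a pure state $\sigma$, and a computable sequence of states $\rho_x$ orthogonal to $\sigma$, all with rational entries, such that:*

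1. *If $x\in H$, a PPT measurement on finitely many copies distinguishes $\rho_x$ and $\sigma$ perfectly.*
2. *If $x\notin H$, then $\operatorname{supp}\rho_x$ is strongly PPT-unextendible.*
3. *For every $x$, we have $\xi(\rho_x,\sigma)=\infty$, and the pair has $\tau=0$.*

The proof passes through an auxiliary problem. A *pencil pair* consists of two linear maps $\pi_1,\pi_2$ from $\mathbb R^n$ to real symmetric matrices, with rational coefficients. We require that each of $\pi_1(w),\pi_2(w)$ contain the coordinates $w_1,\dots,w_n$ as $1\times1$ diagonal blocks.

A *$k$-solution* is a nonzero $N\in(\mathbb R^n)^{\otimes k}$ with
$$\pi_1^{\otimes k}(N)\ge0,\qquad \pi_2^{\otimes k}(N)\ge0 .$$
The entries of $N$ are then nonnegative, and $|N|$ denotes their sum. For a subspace $D$ of the space on which $\pi_1(w)$ acts, put
$$\operatorname{err}_D(N)=\operatorname{Tr}\big[P_D^{\otimes k}\pi_1^{\otimes k}(N)\big]/|N| .$$

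The first lemma realizes any pencil pair by partial transposition. The second encodes the machine in a pencil pair.

**Lemma 4.** *From a pencil pair one can construct a bipartite system and a rational pure state $\sigma$. From each rational $D$ one can then construct a rational state $\rho_D$ orthogonal to $\sigma$, such that:*

*(a) If some tensor power of $\operatorname{supp}\rho_D$ is PPT-extendible, there is a solution with $\operatorname{err}_D=0$.*

*(b) Every $k$-solution $N$ yields a PPT measurement $(M,1-M)$ with $\operatorname{Tr}M\sigma^{\otimes k}=1$ and $\operatorname{Tr}M\rho_D^{\otimes k}\le C^k\operatorname{err}_D(N)$, where $C$ is independent of $k$ and $N$.*

**Proof.** Rescaling the pencils only changes $C$, so assume that their coefficients are integers.

View $|ab\rangle$ as the grid point in row $a$ and column $b$. A *rectangle* $e=[a,a';b,b']$ has a *1-edge* joining $ab$ to $a'b'$ and a *2-edge* joining $ab'$ to $a'b$. If its $s$-edge joins $u$ and $v$, let $L_{e,s}=(|u\rangle-|v\rangle)(\langle u|-\langle v|)$. Then
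$$L_{e,1}^\Gamma=L_{e,2}+\operatorname{diag}(\partial e),\qquad \partial e=(|a\rangle-|a'\rangle)\otimes(|b\rangle-|b'\rangle). \tag{2}$$
*Reversing* $e$ means exchanging $b$ and $b'$. This swaps its edges and negates $\partial e$.

*Step 1: the base.* Let $\pi_1$ have size $m$. There are integer linear forms $y_{ll'}(w)$ such that, for all real $\zeta_0,\dots,\zeta_m$,
$$\sum_{0\le l<l'\le m}y_{ll'}(w)(\zeta_l-\zeta_{l'})^2=\sum_{l,l'=1}^m\pi_1(w)_{ll'}(\zeta_l-\zeta_0)(\zeta_{l'}-\zeta_0).$$
Let $t(w)$ be a positive integer multiple of $\sum_cw_c$, so large that every $t+2y_{ll'}$ has nonnegative coefficients.

Take rows and columns labelled $0,\dots,m$. For each $l<l'$, take a new row and column $z=z_{ll'}$ and draw
$$[l,l';l,l'],\qquad[l,z;z,l'],\qquad[l',z;z,l]$$
with weights $y_{ll'},t,t$. The 1-edges form a complete graph on the points $ll$, together with isolated edges. The 2-edges form disjoint triangles $\{ll',l'l,zz\}$.

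On new rows and columns, do the same for $\pi_2$ with all rectangles reversed. Write the weight of each drawn rectangle as $y_e(w)=\sum_{c=1}^n\nu_{ce}w_c$, and put $\nu_{0e}=0$.

Finally, add one rectangle $e_0$ on new rows and columns, whose edges are not drawn. Put $\nu_{0e_0}=1$ and $\nu_{ce_0}=-1$ for $c\ge1$.

Call all these rectangles, and their corners, the *base*. It has two properties.

- For each $s$, the $s$-edges split the base points into cliques, and the points of a clique lie in distinct rows.
- The vectors $\partial e$ are linearly independent. To see this, inspect the points $lz$ and $l'z$, and then $ll'$.

*Step 2: the wires.* For each $c=0,\dots,n$, form a list $e_1,\dots,e_J$ containing each base rectangle $e$ exactly $|\nu_{ce}|$ times, reversed if $\nu_{ce}>0$. Take new columns $q,q'$ for this $c$. For each $i$, take new rows $p=p_i$, $p'=p'_i$ and new columns $r=r_i$, $r'=r'_i$. Write $p''=p_{i+1}$, with indices modulo $J$. If $e_i=[a,a';b,b']$, draw the following seven rectangles.

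| Rectangle | 1-edge | 2-edge |
|---|---|---|
| $[a,p;b,r]$ | $ab,\ pr$ | $ar,\ pb$ |
| $[a,p;r,b']$ | $ar,\ pb'$ | $ab',\ pr$ |
| $[p',a';b,r']$ | $p'b,\ a'r'$ | $p'r',\ a'b$ |
| $[p',a';r',b']$ | $p'r',\ a'b'$ | $p'b',\ a'r'$ |
| $[p,p';b,q]$ | $pb,\ p'q$ | $pq,\ p'b$ |
| $[p,p';q',b']$ | $pq',\ p'b'$ | $pb',\ p'q'$ |
| $[p'',p';q,q']$ | $p''q,\ p'q'$ | $p''q',\ p'q$ |

These $7J$ rectangles form *wire* $c$. The table shows three things.

- The vectors $\partial e$ of the wire sum to $\sum_i\partial e_i=-\sum_e\nu_{ce}\partial e$.
- Each new point lies on exactly one 1-edge and one 2-edge. Sharing a new point connects all the rectangles of the wire.
- Every edge of the wire is isolated, except those that attach the *leaves* $pr$ and $p'r'$ to base points.

Call a grid point *used* if it is a corner of a base or wire rectangle. An *$s$-component* is a connected component of the graph of $s$-edges on the used points. It is either an isolated wire edge or a base clique with leaves.

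Give wire $c$ the weight $w_c$, where $w_0:=\sum_{c\ge1}w_c$. Then $\sum_ey_e(w)\,\partial e=0$, with the sum over all drawn rectangles. So by (2),
$$X(w):=\sum_ey_e(w)L_{e,1}\qquad\text{satisfies}\qquad X(w)^\Gamma=\sum_ey_e(w)L_{e,2}.$$

For $l\ge1$, let $V_s|l\rangle$ be the indicator vector of the point $ll$ in the base of $\pi_s$, together with its leaves along $s$-edges. Then
$$V_1^\dagger X(w)V_1=\pi_1(w),\qquad V_2^\dagger X(w)^\Gamma V_2=\pi_2(w). \tag{3}$$

Conversely, $X(w)$ and $X(w)^\Gamma$ are the images of $\pi_1(w)$ and $\pi_2(w)$, respectively, under fixed completely positive maps. Indeed, the complete graph contributes a congruence of $\pi_s(w)$. A triangle contributes the quadratic form
$$(y+t/2)(\zeta_1-\zeta_2)^2+(t/2)(\zeta_1+\zeta_2-2\zeta_3)^2 .$$
Both coefficients here, and the weights of all remaining edges, are nonnegative combinations of the diagonal blocks $w_c$.

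*Step 3: the states.* Let $S$ be spanned by the unused points, the indicator vectors of the 1-components, and $V_1D$.

Wire $0$ has $J=1$. Using its labels, let $\sigma$ be the projector onto $(|pq\rangle-|p'q'\rangle)/\sqrt2$. This vector is orthogonal to $S$.

Let $F$ be the product of two local diagonal matrices, with entry $1$ on the rows $p,p'$ and columns $q,q'$ of wire $0$, and a small rational entry $\lambda>0$ elsewhere. Let $\rho_D$ be the normalized projector onto $F^{-1}S$. It is orthogonal to $\sigma$, because $F\sigma=\sigma$.

*Step 4: proof of (b).* Write $\frac12FX(w)F=\sum_{c=1}^n w_cX_c$. Each $X_c$ fixes the vector of $\sigma$.

Both $X_c$ and $X_c^\Gamma$ are block diagonal over the corresponding components. The components meeting $\{p,p'\}\times\{q,q'\}$ are isolated edges of wire $0$, so their blocks have norm at most $1$. All other blocks have norm $O(\lambda^2)$. Fix $\lambda$, independently of $D$, so that $\|X_c\|,\|X_c^\Gamma\|\le1$ for all $c$.

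Given a $k$-solution $N$, put
$$M=|N|^{-1}\sum_{c_1,\dots,c_k} N_{c_1\dots c_k}\,X_{c_1}\otimes\dots\otimes X_{c_k}.$$
The completely positive maps above give $M\ge0$ and $M^\Gamma\ge0$. As $M$ is a convex combination, also $M\le1$, $M^\Gamma\le1$ and $\operatorname{Tr}M\sigma^{\otimes k}=1$.

The operator $X(w)$ annihilates the unused points and the indicators of the 1-components. So (3) gives
$$\tfrac12\operatorname{Tr}FX(w)F\rho_D=\operatorname{Tr}Z\pi_1(w)$$
for a fixed $Z\ge0$ supported on $D$. Thus (b) holds with $C=\|Z\|$.

*Step 5: proof of (a).* The local invertible map $F$ preserves extendibility. So take a nonzero PPT operator $M$ annihilating $S^{\otimes k}$, with $k$ minimal. We use the following reduction twice.

> Let $E$ be a real space of Hermitian operators with $M\in E^{\otimes k}$. Let $R,R'\ge0$ satisfy $\operatorname{supp}R\subseteq S$ and $\operatorname{Tr}RX=\operatorname{Tr}R'X^\Gamma$ for all $X\in E$. Then $M\in E'^{\otimes k}$, where $E'=\{X\in E:\ XR=0,\ X^\Gamma R'=0\}$.

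To prove it, contract copy $i$ of $M$ with $R$. The result $\operatorname{Tr}_i(R_iM)$ is positive, and so is its partial transpose $\operatorname{Tr}_i(R'_iM^\Gamma)$. It annihilates $S^{\otimes(k-1)}$, so it vanishes by minimality. For $k=1$ it is the number $\operatorname{Tr}RM=0$. Hence $MR_i=0$ and $M^\Gamma R'_i=0$ for every $i$, which is the claim.

First let $E$ consist of all Hermitian operators, and let $R=R'$ project onto the unused points. Call the resulting space $E_1$.

For $X\in E_1$, the entry of $X$ between two distinct nonadjacent points of a 1-component vanishes. Indeed, one of the points is a leaf, say $pr$, attached in row $a$. The other, $\tilde a\tilde b$, lies in neither row $a$ nor row $p$. Column $r$ is used only in those two rows, so
$$\langle pr|X|\tilde a\tilde b\rangle=\langle p\tilde b|X^\Gamma|\tilde ar\rangle=0 .$$
The same argument applies to leaves $p'r'$, and to $X^\Gamma$ on 2-components.

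Next let $R=\sum_K|1_K\rangle\langle1_K|$, summed over the indicator vectors of the 1-components. Define $R'$ likewise from the 2-components. For $X\in E_1$ and a drawn rectangle $e$, put
$$y_e=-\langle ab|X|a'b'\rangle=-\langle ab'|X^\Gamma|a'b\rangle .$$
Both $\operatorname{Tr}RX$ and $\operatorname{Tr}R'X^\Gamma$ equal $\operatorname{Tr}X-2\operatorname{Re}\sum_ey_e$. So the reduction applies again and gives $M\in E_2^{\otimes k}$, for a space $E_2\subseteq E_1$.

Let $X\in E_2$. Then $X$ and $X^\Gamma$ annihilate the indicators of their components. So for either $s$, the real number $X_{uu}$ is the sum of the $y_e$ over the $s$-edges at $u$, up to complex conjugation of terms.

It follows that all $y_e$ are real. For wire rectangles, look at a new point. For the other rectangles, look successively at $lz$, $l'z$ and $ll'$, where only one base edge is not yet known to be real.

Comparing $s=1$ with $s=2$ now gives $\sum_ey_e\partial e=0$. At the new points, this says that $y_e$ has a constant value $w_c$ on wire $c$. Independence of the base vectors $\partial e$ then gives $w_0=\sum_{c\ge1}w_c$ and $y_e=y_e(w)$.

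Thus there is a linear map $\Theta:E_2\to\mathbb R^n$, $X\mapsto w$, such that $X$ agrees with $X(w)$ on every 1-component and $X^\Gamma$ agrees with $X(w)^\Gamma$ on every 2-component. Put $N=\Theta^{\otimes k}(M)$. By (3),
$$\pi_1^{\otimes k}(N)=V_1^{\dagger\otimes k}MV_1^{\otimes k}\ge0,\qquad\pi_2^{\otimes k}(N)=V_2^{\dagger\otimes k}M^\Gamma V_2^{\otimes k}\ge0 .$$
The first operator annihilates $D^{\otimes k}$. Finally, $\operatorname{Tr}X$ is a linear function of $\Theta(X)$, so $\operatorname{Tr}M>0$ forces $N\ne0$. ∎

**Lemma 5.** *There are a pencil pair and a computable sequence of rational lines $D=D(x)$ such that:*

*(a) If $x\in H$, some solution has $\operatorname{err}_D=0$.*

*(b) If $x\notin H$, no solution has $\operatorname{err}_D=0$.*

*(c) For every $x$, every $T\ge1$ and all large $k$, some $k$-solution has $\operatorname{err}_D\le2^{-kT}$.*

**Proof.** *Step 1: the machine as a sequence of subspaces.* We build a real space $U$ as an orthogonal sum of *registers*. Each register has a subspace called its *guard*, which is the whole register unless stated otherwise. Let $W$ be the sum of the guards. We also build a finite set $\mathcal G$ of rational maps, each taking one register into another and vanishing on the rest.

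Each instruction has a main register $\mathbb R^4$. A configuration at time $t$ is represented, in the main register of its instruction, by the line through
$$v=(v_0,v_1,v_2,v_3)=(1,\text{counter 1},\text{counter 2},t).$$
A halting instruction has no outgoing map. The other registers and maps are as follows.

- *Increasing counter $h$.* One map copies $v$ to an auxiliary register. From there, a map adds $v_0$ to $v_h$ and to $v_3$, and sends the result to the main register of $q'$.
- *Testing counter $h$, zero branch.* One map copies $v$ to an auxiliary register with guard $v_h=0$. From there, a map adds $v_0$ to $v_3$ and sends the result to $q'$.
- *Testing counter $h$, nonzero branch.* Two maps send $v$ to $(v,0)$ and $(0,v)$ in an auxiliary register $\mathbb R^4\oplus\mathbb R^4$ with guard $\{(v',v''):v'_h=v''_0\}$. From there, a map takes $v''$, subtracts $v''_0$ from $v''_h$, adds $v''_0$ to $v''_3$, and sends the result to $q''$.
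- *Clock.* From each nonhalting main register, a map sends $v$ to $(v_0,v_3)$ in a common register $\mathbb R^2$, whose guard is spanned by $(0,1)$. A last map sends $(0,1)$ to a unit vector $u_*$ and $(1,0)$ to $0$. The vector $u_*$ spans a register with no outgoing map.

Let $D_0$ be the line of the initial configuration, and put
$$D_{i+1}=\Psi(D_i),\qquad\Psi(D)=\sum_{g\in\mathcal G}g(D\cap W).$$
The plane spanned by $(v,0)$ and $(0,v)$ meets its guard in the line through $(v,v_hv)$. So the nonzero branch survives exactly when $v_h\ne0$. The clock line through $(1,t)$ meets its guard only in $0$.

By induction, $D_{2t}$ represents the configuration at time $t$ for as long as the machine runs. Hence:

- if $x\in H$, then $D_T=0$ for some $T\ge1$;
- if $x\notin H$, then $D_{2t+1}$ contains the clock vector $(1,t)$ for every $t$;
- in both cases, $u_*$ is orthogonal to every $D_i$.

*Step 2: the pencils.* Put $\mathcal N(A)=\sum_gg^{\mathsf T}Ag$, and rescale the maps so that $\mathcal N(1)\le1$. The variables are $(A,B,j)$, where $A,B$ are real symmetric matrices on $U$ and $j\in\mathbb R$.

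Choose rational linear forms $f_1,\dots,f_n$ in $(A,B)$ that sum to zero and whose first $n-1$ members are a basis of all such forms. Scale them so that $|f_c|\le\frac12$ whenever $\|A\|,\|B\|\le1$. Then the $w_c=j+f_c$ are coordinates, and $j=\frac1n\sum_cw_c$.

Let $\varepsilon=1/48$, $\eta=2^{-12}$ and $A_*=\langle u_*|A|u_*\rangle$. The pencils have the following diagonal blocks, with both signs included:
$$\pi_1:\quad A,\quad(A\pm\varepsilon B)|_W,\quad A_*\pm\eta j,\quad w_1,\dots,w_n;$$
$$\pi_2:\quad(B\pm\varepsilon\mathcal N(A))|_W,\quad w_1,\dots,w_n .$$
Here $|_W$ denotes restriction of a quadratic form. We write it in a rational basis to define the pencils, and use an orthonormal basis for estimates. Positivity does not depend on this choice. Let $D(x)$ be $D_0$, placed in the block $A$.

*Step 3: proof of (b).* Let $N$ be a $k$-solution with zero error. Say that a linear form $\varphi$ in $(A,B,j)$ is *null* if $\varphi^{\otimes k}(N)=0$. Positivity of $\pi_s^{\otimes k}(N)$ gives the following rule.

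> If $Z\ge0$ and $\operatorname{Tr}Z\pi_s$ is null, then $\operatorname{Tr}Z'\pi_s$ is null for every symmetric $Z'$ supported on $\operatorname{supp}Z$.

Call a subspace $D'\subseteq U$ null if $\operatorname{Tr}P_{D'}A$ is null. Suppose that $D'$ is null, and let $P=P_{D'\cap W}$. By the rule, $\operatorname{Tr}PA$ is null.

This form is the average of the two forms $\operatorname{Tr}P(A\pm\varepsilon B)$. The rule for $\pi_1$ makes their difference null, so $\operatorname{Tr}PB$ is null. That form is in turn the average of $\operatorname{Tr}P(B\pm\varepsilon\mathcal N(A))$. So the rule for $\pi_2$ makes
$$\operatorname{Tr}P\mathcal N(A)=\operatorname{Tr}\Big[\sum_ggPg^{\mathsf T}A\Big]$$
null. The support of $\sum_ggPg^{\mathsf T}$ is $\Psi(D')$, so $\Psi(D')$ is null.

Since $D_0$ is null, so is every $D_i$. If $x\notin H$, all the clock lines through $(1,t)$ are therefore null. By continuity, so is their limit, the line through $(0,1)$. Applying $\Psi$ once more shows that $A_*$ is null.

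The rule for the blocks $A_*\pm\eta j$ now makes $j$ null. But $j^{\otimes k}(N)=n^{-k}|N|>0$, a contradiction.

*Step 4: proof of (a) and (c).* Fix $T\ge1$. For (c), put $i_0=0$. For (a), choose $T$ with $D_T=0$ and put $i_0=T$.

Let $Q_i=1-P_{D_i}$. Define the following values of $(A,B,j)$:
$$a=(1,0,1),\quad b=(0,1,1),\quad a_i=(Q_i,0,1),\quad b_i=(0,Q_i,1),$$
$$\omega=(1,1,1),\quad\iota=(0,0,1).$$
With $\operatorname{Sym}$ denoting the average over permutations of the copies, put
$$\alpha_i=\operatorname{Sym}\big(a_0\otimes\dots\otimes a_{i-1}\otimes a^{\otimes(k-i)}\big),$$
and define $\beta_i$ likewise from the $b$'s. With $\kappa=2^{10}$, let $N=N_0+N_1$, where
$$N_0=\sum_{i=i_0}^T2^{-k(T-i)}(\alpha_i+\beta_i),\qquad N_1=8^{-k}\sum_{\substack{I\subseteq\{1,\dots,k\}\\|I|\ge T}}(\kappa\iota)^{\otimes I}\otimes\omega^{\otimes I^c}.$$

We show that $N$ is a solution for all large $k$. The operator $\pi_s^{\otimes k}(N)$ is a direct sum over strings of $k$ blocks of $\pi_s$. Fix a string, and identify each tensor with its value on that string. Let $r$ be the number of blocks $w_c$ in the string. Call the blocks $w_c$ and $A_*\pm\eta j$ *marked*.

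On every block, $a,b,a_i,b_i,\omega$ have norm at most $\frac32$, and $\iota$ has norm at most $1$. On the blocks $w_c$, the first five are at least $\frac12$. Moreover, $\omega+\kappa\iota$ is at least $\frac12$ on every block and at least $\kappa$ on the blocks $w_c$.

Now $8^kN_1$ is $(\omega+\kappa\iota)^{\otimes k}$ minus the terms with $|I|<T$. Therefore
$$N_1\ge\kappa^r16^{-k}-(1+\kappa k)^T4^{-k}. \tag{4}$$
Since $\iota$ vanishes on unmarked blocks, $N_1=0$ on strings with fewer than $T$ marked blocks.

*Case $r>k/2$.* By (4), $N_1\ge2^k-o(1)$, while $\|N_0\|\le2(T+1)(3/2)^k$. So $N\ge1$ for large $k$. In particular, $|N|\ge1$.

*Case $r\le k/2$, pencil $\pi_1$.* We have $\pm b_i\le3a_i$ on the blocks $w_c$. On the other blocks we have $\pm b_i\le\varepsilon a_i$, using $u_*\perp D_i$ for $A_*\pm\eta j$. The same bounds hold for $b$ and $a$. Since $3^r\varepsilon^{k-r}\le4^{-k}$, inequality (1) gives $\pm\beta_i\le4^{-k}\alpha_i$. Hence $N_0\ge\frac12\alpha_T\ge0$.

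*Case $r\le k/2$, pencil $\pi_2$.* The form $\mathcal N(Q_{i+1})$ vanishes on $D_i\cap W$, which is the kernel of $Q_i|_W$. So there is $C\ge1$, independent of $k$, with
$$\mathcal N(Q_{i+1})|_W\le C\,Q_i|_W\qquad(0\le i<T).$$
On the unmarked blocks we thus have $\pm a_{i+1}\le\varepsilon Cb_i$, $\pm a_0\le\varepsilon b$ and $\pm a\le\varepsilon b$. On the blocks $w_c$ the same bounds hold with $3$ in place of $\varepsilon$. By (1),
$$\pm\alpha_0\le4^{-k}\beta_0,\qquad\pm\alpha_i\le C^T4^{-k}\beta_{i-1}\quad(1\le i\le T+1).$$
If $i_0=0$, the $\alpha$-part of $N_0$ is therefore bounded by $2C^T2^{-k}$ times the $\beta$-part. If $i_0=T$, then $a_T=a$, so $\alpha_T=\alpha_{T+1}$ and $\pm\alpha_T\le C^T4^{-k}\beta_T$. Either way, $N_0\ge\frac12\beta_T\ge0$ for large $k$.

In the last two cases it remains to add $N_1$, which matters only if at least $T$ blocks are marked. Then a fraction at least $k^{-T}$ of the permutations place all $T$ indexed factors of $\alpha_T$, or of $\beta_T$, on marked blocks. Each such term is at least $2^{-k}$, and the other terms are positive semidefinite. So $N_0\ge\frac12k^{-T}2^{-k}$, which exceeds the negative term in (4) for large $k$.

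Thus $N$ is a solution. On the string $(A,\dots,A)$, both $N_1$ and the $\beta_i$ vanish. There $\alpha_0$ is the identity, while $\alpha_i$ annihilates $D_0^{\otimes k}$ for $i\ge1$. So the error is zero if $i_0=T$, and at most $2^{-kT}$ if $i_0=0$. ∎

**Proof of Theorem 3.** Apply Lemma 4 to the pencil pair of Lemma 5, and put $\rho_x=\rho_{D(x)}$. Part 1 follows from Lemmas 5(a) and 4(b). Part 2 follows from Lemmas 5(b) and 4(a).

Lemmas 5(c) and 4(b) give $P_e^{(k)}\le(C2^{-T})^k$ for every $T$ and all large $k$, with $C$ independent of $T$. So $\xi=\infty$, and Theorem 1 excludes $\tau>0$. The support of $\rho_x$ contains a product vector, namely an unused grid point, so $\tau\ge0$. ∎

### C. Consequences

**Corollary 6.** *The following hold in one fixed bipartite system.*

1. *For states with rational entries, it is undecidable whether finitely many copies allow perfect PPT discrimination. The same holds for unambiguous PPT discrimination, and for strong PPT-unextendibility of a rational subspace.*
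2. *The number of copies needed, when finite, has no computable bound in terms of the input.*
3. *For every $k$ there is a subspace $S$ such that $S^{\otimes k}$ is PPT-unextendible but a higher tensor power is PPT-extendible.*
4. *There are two orthogonal states with infinite PPT Chernoff exponent that are PPT indistinguishable in the many-copy scenario. Neither support carries a PPT-definite operator.*

**Proof.** Part 1 is immediate from Theorem 3. For fixed $k$, distinguishability and extendibility are first-order statements over the reals, hence decidable by Tarski's theorem. Both properties persist when $k$ increases. So the failure of part 2 or part 3 would make $H$ decidable. For part 4, take any $x\notin H$ and use $\tau=0$. ∎

**Remark.** Lemma 5 holds for any two-counter machine and its halting set. An explicit pair as in part 4 comes from the machine whose only instruction increases a counter and returns to itself.

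## IV. Conclusions and Discussions

The sign of a single-copy semidefinite program decides many-copy PPT discrimination whenever its value is nonzero. In that regime, unambiguous discrimination, perfect discrimination and an infinite Chernoff exponent (for two states) occur together. When the value is zero, no algorithmically checkable condition is both necessary and sufficient. In particular, the PPT-definite criterion of [3] is not necessary, and no computable refinement of it is exact.

The dimension in Theorem 3 is large, and we have not tried to reduce it. The undecidability concerns exactly zero error and says nothing about approximate discrimination. The smallest dimension in which it occurs, and the faithfulness of the Chernoff exponent for separable and LOCC measurements, are not settled here.
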